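# Complete collineations and complete quadrics are strong birational twins: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lozano Huerta and Massarenti proved that the intermediate spaces of complete collineations and of complete quadrics have the same effective, movable and nef cones. They also proved that the Mori chamber decompositions agree in Picard rank three, and asked whether they always agree. We give a short proof that the three cones, the Mori chamber decomposition and the stable base locus decomposition agree in all cases. The key step is one degeneration of diagonal matrices.

## 1. The theorem

Let $K$ be an algebraically closed field of characteristic zero, and fix $n\ge1$ and $0\le i\le n-1$. Let $M$ be either the space of all $(n+1)\times(n+1)$ matrices or the space of symmetric ones. Starting from $\mathbb P(M)$, blow up the strict transform of the locus of rank $\le h$, for $h=1,\dots,i$ in turn. This is Vainsencher's construction, and its centres are smooth [Va82, Va84].

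Call the result $X=\mathcal X(n)_i$ in the first case and $Q=\mathcal Q(n)_i$ in the second. The inclusion of the symmetric matrices lifts to the usual embedding $j:Q\hookrightarrow X$. For $i=n-1$ we get the spaces $\mathcal X(n)$ of complete collineations and $\mathcal Q(n)$ of complete quadrics. The last step, $i=n$, blows up a Cartier divisor and gives nothing new.

Following [LHM], we say that $X$ and $Q$ are

- *Lefschetz divisorially equivalent* if $j^*:\operatorname{Pic}X\to\operatorname{Pic}Q$ is an isomorphism that identifies the effective, movable and nef cones;
- *birational twins* if, in addition, both are Mori dream spaces and $j^*$ identifies their Mori chamber decompositions;
- *strong birational twins* if $j^*$ also identifies their stable base locus decompositions.

We treat the two cases together, writing $Y$ for $X$ or $Q$. On $Y$, let $H$ be the pull-back of the hyperplane class and $E_1,\dots,E_i$ the exceptional prime divisors. Let $\Delta_k$ be the top left $k\times k$ minor, an irreducible polynomial on $M$, and let $D_k$ be the strict transform of $\{\Delta_k=0\}$. Put
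$$\mathcal D=\{E_1,\dots,E_i,D_1,\dots,D_{n+1}\}.$$
We write $\langle S\rangle$ for the convex cone spanned by the classes in $S$, and $\mathbf B(L)$ for the stable base locus of $L$.

> **Theorem.** For all $n$ and $i$, the varieties $\mathcal X(n)_i$ and $\mathcal Q(n)_i$ are strong birational twins. On both, the Mori chamber decomposition is the Gelfand–Kapranov–Zelevinsky fan of $\mathcal D$, whose cones are
> $$\bigcap_{S\subseteq\mathcal D,\ L\in\langle S\rangle}\langle S\rangle\qquad\text{for }L\in\langle\mathcal D\rangle .$$
> Moreover, $\mathbf B(j^*L)=\mathbf B(L)\cap Q$ for every $L\in\operatorname{Pic}X$.

### Previous results

Lozano Huerta [LH] computed the effective and nef cones of $\mathcal Q(n)$ and the chambers of $\mathcal Q(3)$. Massarenti [Ma] computed the cones and Cox ring generators of $\mathcal X(n)$ and $\mathcal Q(n)$, and both decompositions for $n=3$. The best comparison results I know are the two main theorems of Lozano Huerta and Massarenti [LHM].

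- **Theorem A.** $\mathcal X(n)_i$ and $\mathcal Q(n)_i$ are Lefschetz divisorially equivalent for all $n$ and $i$.
- **Theorem B.** $\mathcal X(n)_3$ and $\mathcal Q(n)_3$ are birational twins for all $n$, and $\mathcal X(3)$ and $\mathcal Q(3)$ are strong birational twins.

In their proof of Theorem B, the subscript $3$ denotes the space of Picard rank three, which is $i=2$ above. Our theorem covers either reading. They ask whether $\mathcal X(n)_i$ and $\mathcal Q(n)_i$ are birational twins for $n\ge4$ and $i\ge4$.

Their proof uses the wonderful structure of the complete spaces, the determination of colors and boundary divisors, and the structure theorems for cones and Cox rings of spherical varieties. Theorem B is then proved by induction on $n$, using a toric embedding and the extremal rays of the movable cone. Its base case is the chamber-by-chamber analysis of [Ma].

In related recent work, [GD] studies movable cones of general spherical varieties through colored fans and Gale duality. We do not use it.

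### What is new

Our theorem contains Theorems A and B and answers the question. The proof needs no theory of spherical or wonderful varieties, no induction and no base case. It rests on two short lemmas.

Lemma 1 gives generators of the Cox ring. Its statement is known [Ma, LHM]. We prove it directly, by the highest weight argument familiar from the study of determinantal ideals [DEP, Ab] and from [Br].

Lemma 2 is the new step. It says that *every* cone spanned by degrees of these generators is an orbit cone. The two varieties can therefore be compared without computing any chamber.

### General facts used

Besides the construction above and standard facts about blow-ups and representations of $\mathrm{GL}_{n+1}$, we use only the usual dictionary between Cox rings and Mori theory.

Let $Y$ be any smooth projective variety whose Picard group is free of finite rank and whose Cox ring $R=\bigoplus_{L}H^0(Y,L)$ is finitely generated. The *orbit cone* $\omega(y)$ of a $K$-algebra homomorphism $y:R\to K$ is spanned by the degrees of the homogeneous elements $r$ with $y(r)\neq0$. It suffices to let $r$ run over a set of homogeneous generators. Let $A$ be an ample class.

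**(F1)** $Y$ is a Mori dream space. Its Mori chamber decomposition consists of the cones $\lambda(L)$, for $L\in\operatorname{Eff}Y$, where $\lambda(L)$ is the intersection of the orbit cones containing $L$. Also $\operatorname{Nef}Y=\lambda(A)$. See [HK, Theorem 2.3 and Proposition 2.9], [ADHL, §§3.1.2 and 3.3.4] and [Ok].

**(F2)** Two classes have the same stable base locus if and only if, among the orbit cones containing $A$, they lie in the same ones. Indeed, $Y$ is the torus quotient of $\{y:A\in\omega(y)\}$, and the image of $y$ lies outside $\mathbf B(L)$ exactly when $L\in\omega(y)$. See [ADHL, Proposition 3.3.2.8] and [LMR, §2].

## 2. The Cox ring

Return to $Y=X$ or $Q$. The classes $H,E_1,\dots,E_i$ form a basis of $\operatorname{Pic}Y$.

For a form $f$ on $M$, let $\mu_h(f)$ be the order of vanishing of its pull-back along $E_h$. This is the multiplicity of $f$ at a general matrix of rank $h$, or equivalently its least multiplicity at a matrix of rank $h$. Write $x_+=\max(x,0)$.

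Every $k\times k$ minor $\Delta$ satisfies $\mu_h(\Delta)\ge(k-h)_+$. To see this, take $Z$ of rank $h$ and expand $\Delta(Z+W)$ multilinearly in the rows. The terms with more than $h$ rows from $Z$ vanish. Equality holds for $\Delta_k$, because $\Delta_k$ restricts to $t^{(k-h)_+}$ on the line
$$\gamma_h(t)=\operatorname{diag}(\underbrace{1,\dots,1}_{h},t,\dots,t).$$
Hence, on $Y$,
$$kH\sim\operatorname{div}(\Delta_k)=D_k+\sum_{h=1}^i(k-h)_+E_h. \tag{1}$$

The sections of $dH-\sum m_hE_h$ are the forms $f$ of degree $d$ with $\mu_h(f)\ge m_h$ for all $h$. Writing such a section as $f\prod s_h^{-m_h}$ identifies the Cox ring with a subring
$$R\subseteq K[M][s_1^{\pm1},\dots,s_i^{\pm1}].$$
This subring contains $s_h$, of degree $E_h$. For each $k\times k$ minor $\Delta$, with $1\le k\le n+1$, it also contains
$$\widetilde\Delta=\Delta\prod_h s_h^{-(k-h)_+},\qquad\text{of degree }D_k.$$
The sections $s_h$ and $\widetilde\Delta_k$ cut out the prime divisors $E_h$ and $D_k$.

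**Lemma 1.** *The elements $s_h$ and $\widetilde\Delta$ generate $R$.*

*Proof.* Let $G=\mathrm{GL}_{n+1}\times\mathrm{GL}_{n+1}$ act on $M$ by $Z\mapsto g_1Zg_2^{T}$. In the symmetric case, let $G=\mathrm{GL}_{n+1}$ act by $Z\mapsto gZg^T$. Let $B\subset G$ be the lower triangular Borel subgroup.

The action preserves rank, so $G$ acts on the graded ring $R$, fixing the $s_h$. The span of the $k\times k$ minors is $G$-stable, so the subalgebra $R'$ generated by the $s_h$ and $\widetilde\Delta$ is $G$-stable. By complete reducibility, each graded piece of $R$ is spanned by $G$-translates of $B$-eigenvectors. It therefore suffices to show that every $B$-eigenvector $f\prod s_h^{-m_h}\in R$ lies in $R'$.

By Gaussian elimination, the matrices at which no $\Delta_k$ vanishes form a single dense $B$-orbit. The eigenvector $f$ has no zero on this orbit, since otherwise it would vanish identically. As the $\Delta_k$ are irreducible, $f=c\prod\Delta_k^{r_k}$ with $c\in K^*$ and $r_k\ge0$. Then $\mu_h(f)=\sum_k r_k(k-h)_+$, and
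$$f\prod_h s_h^{-m_h}=c\prod_k\widetilde\Delta_k^{\,r_k}\prod_h s_h^{\mu_h(f)-m_h}\in R'.\qquad\blacksquare$$

## 3. The orbit cones

**Lemma 2.** *The orbit cones of $Y$ are exactly the cones $\langle S\rangle$ with $S\subseteq\mathcal D$.*

*Proof.* By Lemma 1, every orbit cone has this form. Conversely, let $\sigma=\langle S\rangle$. Choose integral linear forms $\ell_1,\dots,\ell_r$ with $\sigma=\{\ell_1\le0,\dots,\ell_r\le0\}$, and put
$$\varphi=\max(0,\ell_1,\dots,\ell_r).$$
This function is subadditive and positively homogeneous. It takes nonnegative integer values on $\operatorname{Pic}Y$ and vanishes exactly on $\sigma$.

Set $D_0=0$, and $E_h=0$ for $h>i$. The second difference of $k\mapsto(k-h)_+$ is $1$ at $k=h$ and $0$ elsewhere. So (1) gives
$$2D_k\sim D_{k-1}+D_{k+1}+E_k\qquad(1\le k\le n). \tag{2}$$
Define integers $a_1,\dots,a_{n+1}$ by
$$a_1+\dots+a_k=\varphi(D_k)+\sum_h(k-h)_+\,\varphi(E_h). \tag{3}$$
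Taking second differences in (3), and applying subadditivity to (2), we get
$$a_{k+1}-a_k=\varphi(D_{k-1})+\varphi(D_{k+1})+\varphi(E_k)-2\varphi(D_k)\ge0.$$

Now define a homomorphism $R\to K[t^{\pm1}]$ by substituting
$$Z=\operatorname{diag}(t^{a_1},\dots,t^{a_{n+1}}),\qquad s_h=t^{\varphi(E_h)}.$$
Diagonal matrices are symmetric, so this makes sense in both cases.

By (3), $\widetilde\Delta_k$ maps to $t^{\varphi(D_k)}$. Since $a_1\le\dots\le a_{n+1}$, every other $\widetilde\Delta$ of size $k$ maps either to $0$ or to $t^e$ with $e\ge\varphi(D_k)$. By Lemma 1, the image of $R$ lies in $K[t]$.

Setting $t=0$ gives a homomorphism $y:R\to K$. The degrees of the generators not killed by $y$ are exactly the members of $\mathcal D$ on which $\varphi$ vanishes. Hence $\omega(y)=\langle\mathcal D\cap\sigma\rangle=\sigma$. $\blacksquare$

## 4. Proof of the theorem

**Picard groups.** Clearly $j^*H=H$. The equality $j^*E_h=E_h$ is standard, and here is a check.

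The divisor $j^*E_h$ lies over a locus of codimension at least two, so it is a combination of the exceptional divisors of $Q$. To find the coefficients, lift the line $\gamma_k$ to $Y$, for $1\le k\le i$. Let $e_h\ge0$ be its intersection multiplicity with $E_h$ at $t=0$.

No later centre lies in the exceptional divisor of the $k$-th blow-up, so $E_k$ is the full preimage of that divisor. As $\gamma_k(0)$ has rank $k$, it follows that $e_k\ge1$. Applying (1) to $\Delta_{n+1}$ gives
$$n+1-k=\operatorname{ord}_{t=0}\det\gamma_k(t)\ge\sum_h(n+1-h)e_h.$$
Thus $e_h=\delta_{hk}$, on both $X$ and $Q$, and so $j^*E_h=E_h$.

Therefore $j^*$ is an isomorphism. By (1), it identifies the classes in $\mathcal D$ on $X$ with those on $Q$.

**Nef cones and the two decompositions.** Both Cox rings are finitely generated, by Lemma 1. By Lemma 2, $j^*$ identifies the two collections of orbit cones. If $A$ is ample on $X$, then $j^*A$ is ample on $Q$.

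By (F1) and (F2), both varieties are Mori dream spaces, and $j^*$ identifies their nef cones, their Mori chamber decompositions and their stable base locus decompositions. The formula for the chambers is (F1) combined with Lemma 2.

**Effective and movable cones.** Lemma 1 gives $\operatorname{Eff}Y=\langle\mathcal D\rangle$ in both cases.

Let $L$ be effective. Its sections form a nonzero $G$-stable space of forms, and $G$ is transitive on the invertible matrices in $M$. So the only prime divisors that $\mathbf B(L)$ can contain are $E_1,\dots,E_i,D_{n+1}$.

Let $F$ be one of these. Then $F\not\subseteq\mathbf B(L)$ exactly when a positive multiple of $L$ is the degree of a monomial in the generators that do not vanish identically on $F$. The only generator of degree $F$ vanishes on $F$. Every other member of $\mathcal D$ is cut out by a generator that does not. Hence $F\not\subseteq\mathbf B(L)$ if and only if $L\in\langle\mathcal D\setminus\{F\}\rangle$. In both cases, therefore,
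$$\operatorname{Mov}Y=\bigcap_{F\in\{E_1,\dots,E_i,D_{n+1}\}}\langle\mathcal D\setminus\{F\}\rangle .$$

**Restriction of stable base loci.** Restriction to symmetric matrices maps the generators in Lemma 1 for $X$ onto those for $Q$. So $H^0(X,L)\to H^0(Q,j^*L)$ is surjective for every $L$, and $\mathbf B(j^*L)=\mathbf B(L)\cap Q$. $\blacksquare$

## 5. Example: Picard rank three

The theorem also recovers the chamber picture of [LHM]. Let $i=2$ and $n\ge3$, and take a plane cross-section of the effective cone. The chambers are the regions cut out by all segments between points of $\mathcal D$.

By (2), $D_1$ lies between $E_1$ and $D_2$, and $D_2,\dots,D_{n+1}$ lie in this order on a line. By (1),
$$(n+1)D_2\sim(n-1)E_1+2(n-1)E_2+2D_{n+1}.$$
So $D_2$ is interior to the triangle $E_1E_2D_{n+1}$ and splits it into three triangles.

- The triangle $E_1E_2D_2$ is cut into two chambers by $E_2D_1$.
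- The triangle $E_2D_2D_{n+1}$ is cut into $n-1$ chambers by the segments $E_2D_k$.
- The triangle $E_1D_2D_{n+1}$ is cut into $n-1$ regions by the segments $E_1D_k$. Each segment $D_1D_k$ with $3\le k\le n+1$ then adds $k-2$ regions.

The total is $2+2(n-1)+\binom n2=n(n+3)/2$ chambers. This gives $9$ for $n=3$ and $14$ for $n=4$, in agreement with [Ma] and [LHM].
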